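\documentclass[10pt]{article}
\usepackage[margin=3.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Xb}{\bar{\mathbf{X}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

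\begin{document}

\title{Branched rough paths are geometric in bounded dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hairer and Kelly showed that a $\gamma$-H\"older branched rough path above a $d$-dimensional path can be encoded in a geometric rough path above a path with more components. In their construction, and in the isomorphisms found since, the number of components grows exponentially with $1/\gamma$. We show that $3d$ components are enough for every $\gamma$. We find the least possible number, for all $d$ and $\gamma$, when the encoding is graded. Dropping the grading saves at most one component, and none if $\gamma$ is small. We then derive an It\^o-Stratonovich formula for equations in $\R^q$ that uses $3d(4q+1)$ vector fields, regardless of $\gamma$. The order $dq$ is optimal among formulae that are linear in the original vector fields.
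\end{abstract}

\section{Introduction}

Consider the controlled differential equation
\begin{equation}\label{e:RDE}
dY_t=\sum_{i=1}^d f_i(Y_t)\,dX^i_t\;,\qquad t\in[0,1]\;,
\end{equation}
where $X$ is a $\gamma$-H\"older path in $\R^d$ and $Y$ takes values in $\R^q$. All vector fields that drive an equation will be smooth and bounded, with bounded derivatives. Throughout, $\gamma\in(0,1)$ and $N=\lfloor 1/\gamma\rfloor$.

For $N\ge2$, the equation acquires a meaning only after the iterated integrals of $X$ have been specified. If they obey the chain rule, they form a \emph{geometric} rough path in the sense of Lyons \cite{Lyo98}. If they do not, as happens for It\^o integrals, they form a \emph{branched} rough path in the sense of Gubinelli \cite{Gub10}. The second theory can be reduced to the first by adding components to the driving path. This article is about how many components are needed.

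\subsection{Geometric and branched rough paths}

Let $T(\R^m)$ be the span of all words in the letters $e_1,\dots,e_m$, with the shuffle product and the deconcatenation coproduct. Let $\cH$ be the Connes-Kreimer Hopf algebra, that is, the polynomial algebra on the set $\cT$ of rooted trees with vertex labels in $\{1,\dots,d\}$. Its coproduct cuts a tree into branches (on the left) and a trunk (on the right). These algebras are graded by the number of letters and of vertices respectively, and we denote either degree by $|\cdot|$. We write $T^{(N)}(\R^m)$, $\cH_N$ and $\cT_N$ for the parts of degree at most $N$. The tree obtained by joining $\tau_1,\dots,\tau_k$ to a new root labelled $i$ is $[\tau_1\dots\tau_k]_i$, and $\bullet_i$ is a single vertex.

\begin{defn}
A \emph{$\gamma$-H\"older branched rough path} is a family $(\X_{st})_{s,t\in[0,1]}$ of linear functionals on $\cH_N$ such that
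\begin{enumerate}
\item $\ip{\X_{st},1}=1$ and $\ip{\X_{st},hh'}=\ip{\X_{st},h}\ip{\X_{st},h'}$ whenever $|h|+|h'|\le N$,
\item $\X_{st}=\X_{su}\star\X_{ut}$, where $\star$ is the product dual to the coproduct,
\item $|\ip{\X_{st},h}|\lesssim|t-s|^{\gamma|h|}$ for every homogeneous $h$.
\end{enumerate}
It lies \emph{above} $X$ if $\ip{\X_{st},\bullet_i}=X^i_t-X^i_s$. Replacing $\cH$ by $T(\R^m)$ defines a (weakly) \emph{geometric} rough path over $\R^m$.
\end{defn}

Hairer and Kelly \cite[Theorem 1.9]{HK15} proved that, if $1/\gamma$ is not an integer, then for every branched rough path $\X$ there is a geometric rough path $\Xb$ with
\begin{equation}\label{e:psi}
\ip{\X_{st},h}=\ip{\Xb_{st},\psi(h)}\;,\qquad h\in\cH_N\;,\quad s,t\in[0,1]\;.
\end{equation}
Here $\psi$ is a graded morphism of Hopf algebras, and $\Xb$ has one path component for each tree in $\cT_N$. They deduced that \eqref{e:RDE} can be rewritten as an equation driven by $\Xb$. In their closing remark they reduced the number of vector fields for $N=2$, and left open how to do so for larger $N$.

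Their construction uses the extension theorem of Lyons and Victoir \cite{LV07}, and was made explicit by Tapia and Zambotti \cite{TZ20}. Boedihardjo and Chevyrev \cite{BC19} replaced it by an algebraic isomorphism, generalising the case $N=2$ of \cite{LV06}. They rely on the theorem of Foissy and Chapoton that the Lie algebra of trees is free, and they need one component for each free generator of degree at most $N$. Bellingeri, Ferrucci and Tapia \cite{BFT26} found an isomorphism with the same number of components which is natural in $\R^d$. As far as we know this is the smallest number in the literature. It still grows exponentially with $N$.

\subsection{Reducing the dimension}

Let $t_n$ be the number of trees in $\cT$ with $n$ vertices. Let $\ell_n(m)$ be the dimension of the degree $n$ part of the free Lie algebra on $m$ letters, so that $\sum_{k|n}k\ell_k(m)=m^n$. We set
\[
m_N(d)=\min\{m: t_n\le\ell_n(m)\text{ for all }n\le N\}\;,\qquad
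\alpha_d=\limsup_{n\to\infty}t_n^{1/n}\;.
\]
Thus $\alpha_1=2.955\ldots$ is Otter's constant \cite{Ott48}. We will see that $\ee d\le\alpha_d<\ee d+\frac12$, where $\ee$ is Euler's number. Our main result is the following.

\begin{thm}\label{t:main}
Let $m\ge m_N(d)$. There exist
\begin{enumerate}
\item a graded morphism of Hopf algebras $\pi:T(\R^m)\to\cH$, and
\item a graded morphism of algebras $\psi:\cH\to T(\R^m)$, with $\pi\psi=\Id$ on $\cH_N$,
\end{enumerate}
with the following property. If $\X$ is a $\gamma$-H\"older branched rough path above $X$, then $\Xb_{st}=\X_{st}\circ\pi$ is a $\gamma$-H\"older geometric rough path above $(X,0)\in\R^d\times\R^{m-d}$, and \eqref{e:psi} holds. The map $\X\mapsto\Xb$ is a bijection onto the set of $\gamma$-H\"older geometric rough paths that vanish on $\ker\pi$. Moreover,
\[
m_N(d)\le\lceil\alpha_d\rceil\le 3d\qquad\text{for all }N\;,
\]
and for $m\ge\alpha_d$ the maps $\pi$ and $\psi$ can be chosen independently of $\gamma$.
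\end{thm}

Integer values of $1/\gamma$ are allowed. Since $\X_{st}$ and $\Xb_{st}$ determine each other through fixed graded linear maps, the bijection is local in time and bi-Lipschitz for the inhomogeneous H\"older metrics.

\begin{example}
Let $d=1$ and $N=2$, and write $x=X_t-X_s$ and $w=\ip{\X_{st},[\bullet]}-\frac12x^2$. For It\^o Brownian motion, $w=-\frac12(t-s)$. The usual conversion makes $w$ the increment of a second component. We keep the second component at zero and store $w$ as an area:
\[
\Xb_{st}=\exp\big(xe_1+w[e_1,e_2]\big)\;,\qquad\psi([\bullet])=e_1e_1+e_1e_2\;.
\]
For $N=3$ one more correction appears. It can be stored along $[e_2,[e_1,e_2]]$, so no new letter is needed. Three letters suffice for every $N$. For $d=2$ the dimensions compare as follows.
\begin{center}
\begin{tabular}{l|ccccc|c}
$N$&2&3&4&5&6&$\sup_N$\\\hline
\cite{HK15}&6&20&72&286&1202&$\infty$\\
\cite{BC19,BFT26}&5&11&33&113&464&$\infty$\\
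Theorem \ref{t:main}&4&4&4&5&5&6
\end{tabular}
\end{center}
\end{example}

\begin{rmk}
In Theorem \ref{t:main} it is $\pi$, and not $\psi$, that respects the coproducts. This change is unavoidable. A map $\psi$ that encodes all branched rough paths is injective on $\cH_N$, since their increments span $\cH_N^*$. If it also respects coproducts, it sends primitive elements to linear combinations of letters. Then $m$ is at least the dimension of the space of primitives in $\cH_N$, which is the dimension used in \cite{BC19,BFT26}. Our $\psi$ does induce a morphism of Hopf algebras into $T(\R^m)/\ker\pi$ up to degree $N$, and $\Xb$ is defined on this quotient.
\end{rmk}

The dimension in Theorem \ref{t:main} is optimal, even if $\psi$ has no algebraic properties and is allowed to depend on $\X$. To include the gradings used in \cite{HK15,BC19}, we call a linear map $\psi:\cH_N\to T^{(N)}(\R^m)$ \emph{graded} if the letters can be given positive integer weights so that $\psi$ sends each forest with $n$ vertices to a combination of words of total weight $n$.

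\begin{thm}\label{t:opt}
For all $d$ and $\gamma$, the following hold.
\begin{enumerate}
\item There is a $\gamma$-H\"older branched rough path $\X$ such that, if \eqref{e:psi} holds for some geometric rough path $\Xb$ over $\R^m$ and some graded linear map $\psi$, then $m\ge m_N(d)$.
\item There is a $\gamma$-H\"older branched rough path $\X$ with the following property. Suppose that $\Xb$ is a $\gamma$-H\"older geometric rough path over $\R^m$ and that, for each $\tau\in\cT_N$, some $\psi(\tau)\in T^{(N)}(\R^m)$ satisfies
\begin{equation}\label{e:weak}
\ip{\X_{0t},\tau}=\ip{\Xb_{0t},\psi(\tau)}+o(t^{N\gamma})\qquad\text{as }t\to0\;.
\end{equation}
Then $m\ge m_N(d)-1$. If $N$ exceeds a constant depending only on $d$, then $m\ge\lceil\alpha_d\rceil=m_N(d)$.
\end{enumerate}
\end{thm}

The loss of one in the second part does occur, see Remark \ref{r:one}.

\subsection{Converting equations}

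We next look for geometric equations
\begin{equation}\label{e:geo}
d\bar Y_t=\sum_{a=1}^mV_a(\bar Y_t)\,d\bar X^a_t
\end{equation}
that reproduce \eqref{e:RDE} with few vector fields. A component $\bar X^a$ that vanishes identically can still act in \eqref{e:geo}, through the higher levels of $\Xb$.

\begin{thm}[It\^o-Stratonovich correction]\label{t:conv}
Let $Y$ solve \eqref{e:RDE}, driven by a $\gamma$-H\"older branched rough path $\X$.
\begin{enumerate}
\item Let $m\ge m_N(d)$ and let $\Xb$ be as in Theorem \ref{t:main}. There are an integer $K$ and vector fields $V_1,\dots,V_m$ on $\R^q\times\R^K$, not depending on $\X$, such that $(Y,0)$ solves \eqref{e:geo}.
\item Let $m=3d(4q+1)$ and let $V_1,\dots,V_m$ be the vector fields on $\R^q$ listed in \eqref{e:list}, which are linear in $f$. There is a graded morphism of Hopf algebras $\pi':T(\R^m)\to\cH$, depending only on $d$ and $q$, such that $Y$ solves \eqref{e:geo} driven by $\Xb=\X\circ\pi'$.
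\end{enumerate}
\end{thm}

So $3d$ vector fields suffice if auxiliary variables are allowed, and $15dq$ suffice if they are not. It is natural to hope for a formula on the original state space whose size depends on neither $\gamma$ nor $q$. We rule this out in a class containing the formulae of \cite{HK15,BC19,BFT26}, as well as the second formula above.

A \emph{conversion formula} on $\R^q$ is a map $f\mapsto V=(V_1,\dots,V_m)$ with the following property: for every $\gamma$-H\"older branched $\X$ there is a $\gamma$-H\"older geometric $\Xb$ such that \eqref{e:RDE} and \eqref{e:geo} have the same solutions, for all $f$ and all initial conditions. We call the formula \emph{polynomial} if $V$ is a finite sum of terms $L(f,\dots,f)$, with $L$ multilinear of degree at least one.

\begin{thm}\label{t:convopt}
The following lower bounds hold.
\begin{enumerate}
\item Let $\X$ be as in Theorem \ref{t:opt}(2). Suppose that every solution of every equation \eqref{e:RDE} consists of some of the coordinates of a solution to an equation \eqref{e:geo}, driven by a $\gamma$-H\"older geometric rough path over $\R^m$. Then $m$ obeys the bounds of Theorem \ref{t:opt}(2).
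\item If $N\ge2$, every linear conversion formula on $\R^q$ has $m\ge d(q+1)/2$.
\item Every polynomial conversion formula on $\R^q$ has $m\ge\min\{N,\sqrt{q/2}\}$.
\end{enumerate}
\end{thm}

\begin{rmk}
We do not know whether the dependence on $q$ can be removed by a formula that is not polynomial in this sense, for instance one with $V\neq0$ at $f=0$. Note also that the formula of \cite{BC19} remains the shorter one on $\R^q$ when $d$ and $\gamma$ are fixed and $q$ is large.
\end{rmk}

\begin{rmk}
The use of the Foissy-Chapoton theorem to define maps on branched rough paths is taken from \cite{BC19}. That perturbing the higher levels of a rough path produces a drift along Lie brackets goes back to \cite{Sus91,FO09}, and Lie algebra morphisms act on rough paths in a similar way in \cite{BCFP19}. What we add is the observation that all free generators can be stored along brackets of a fixed alphabet, together with the resulting upper and lower bounds.
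\end{rmk}

The article is organised as follows. Section \ref{s:prelim} collects the known results that we use. In Section \ref{s:embed} we prove Theorem \ref{t:main}, and in Section \ref{s:lower} we prove Theorem \ref{t:opt}. Section \ref{s:conv} treats differential equations and contains the proofs of Theorems \ref{t:conv} and \ref{t:convopt}.

\section{Lie algebras and rough paths}\label{s:prelim}

\subsection{Words and trees}

Let $\f=\f(m)=\bigoplus_{n\ge1}\f_n$ be the free Lie algebra on $e_1,\dots,e_m$. Its enveloping algebra is $T(\R^m)$ with concatenation, which is the graded dual of the shuffle Hopf algebra \cite{Reu93}. Geometric rough paths take values in the nilpotent group $G^{(N)}(\R^m)=\exp(\f_1\oplus\dots\oplus\f_N)$.

Similarly, the graded dual of $\cH$ is the enveloping algebra $(U(\g),\star)$ of a graded Lie algebra $\g=\bigoplus_{n\ge1}\g_n$ with $\dim\g_n=t_n$. Branched rough paths take values in the group $G_N=\exp(\g_1\oplus\dots\oplus\g_N)$, whose elements are freely parametrised by their values on $\cT_N$; see \cite[Section 2]{HK15}. Let $\sigma(\tau)$ be the number of automorphisms of a labelled tree $\tau$. We identify $\tau$ with the element of $\g$ that takes the value $\sigma(\tau)$ on $\tau$ and vanishes on all other forests. With this normalisation,
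\[
[g,g']=g\triangleright g'-g'\triangleright g\;,
\]
where $\tau\triangleright\tau'$ is the sum, over the vertices of $\tau'$, of the trees obtained by attaching $\tau$ to that vertex \cite{CL01}.

\subsection{Free Lie algebras}

We need two freeness theorems. By Foissy \cite{Foi02} and Chapoton \cite{Cha10}, $\g$ is a free Lie algebra; the labelled form is recalled in \cite[Section 2.3]{BC19}. By Shirshov and Witt, every subalgebra of a free Lie algebra over a field is free \cite[Chapter 2]{Reu93}. Both will be used through the next lemma.

\begin{lemma}\label{l:free}
Let $\h$ be $\g$ or a subalgebra of $\f$. A family in $\h$ that is linearly independent modulo $[\h,\h]$ freely generates a subalgebra.
\end{lemma}

\begin{proof}
Since $\h$ is free, the graded Lie algebra associated with its lower central series is the free Lie algebra on $\h/[\h,\h]$. The lowest order part of a non-zero Lie polynomial in the given family therefore has non-zero image in that algebra.
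\end{proof}

For each $n$ we fix a complement $P_n$ of $[\g,\g]\cap\g_n$ in $\g_n$, and we put $P=\bigoplus_nP_n$ and $P_{\le n}=\bigoplus_{k\le n}P_k$. By induction on the degree $P$ generates $\g$, and by Lemma \ref{l:free} it does so freely.

\begin{lemma}\label{l:push}
Every degree-preserving linear map $j:P\to\f$ extends to a graded Lie morphism $j:\g\to\f$, and to a graded Hopf morphism $j:U(\g)\to U(\f)$. Let $\pi:T(\R^m)\to\cH$ be its transpose. If $\X$ is a $\gamma$-H\"older branched rough path, then $\Xb_{st}=j(\X_{st})=\X_{st}\circ\pi$ is a $\gamma$-H\"older geometric rough path.
\end{lemma}

\begin{proof}
The extensions exist by freeness. The three defining properties pass from $\X$ to $\Xb$ because $\pi$ preserves products, coproducts and degrees.
\end{proof}

\subsection{Rough differential equations}

We view vector fields as derivations, so that $u(\phi)=D\phi\,u$ and $[u,v]=Dv\,u-Du\,v$. For a word $w=e_{a_1}\dots e_{a_n}$ we write $V_w$ for the differential operator $V_{a_1}\cdots V_{a_n}$, and we extend this linearly. If $\eta\in\f$, then $V_\eta$ is a vector field. For trees, we set
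\[
f_{\bullet_i}=f_i\;,\qquad f_{[\tau_1\dots\tau_k]_i}=D^kf_i(f_{\tau_1},\dots,f_{\tau_k})\;.
\]
Then $f_{g\triangleright g'}=Df_{g'}\,f_g$. Hence $g\mapsto f_g$ is a Lie morphism, and it extends to an algebra morphism $u\mapsto f_u$ from $U(\g)$ to differential operators.

The equations \eqref{e:RDE} and \eqref{e:geo} have unique solutions, which are characterised by
\begin{equation}\label{e:euler}
Y_t=(f_{\X_{st}}\Id)(Y_s)+o(|t-s|)\;,\qquad
\bar Y_t=(V_{\Xb_{st}}\Id)(\bar Y_s)+o(|t-s|)\;,
\end{equation}
uniformly in $s$. Here $\X_{st}$ and $\Xb_{st}$ have no components of degree above $N$, and
\begin{equation}\label{e:bseries}
f_{\X_{st}}\Id=\Id+\sum_{\tau\in\cT_N}\frac{\ip{\X_{st},\tau}}{\sigma(\tau)}f_\tau\;.
\end{equation}
See \cite[Propositions 3.8 and 5.2]{HK15}, and \cite[Proposition 4.9]{BC19} for the symmetry factors. We also need the higher order Euler estimate \cite[Corollary 10.15]{FV10}: if $\Xb$ is extended to all levels by Lyons' theorem, then for each $k\ge N$,
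\begin{equation}\label{e:high}
\bar Y_1=\sum_{|w|\le k}\ip{\Xb_{01},w}(V_w\Id)(\bar Y_0)+O\big(\|V\|_{C^{k+1}}^{k+1}\big)\qquad\text{as }\|V\|_{C^{k+1}}\to0\;.
\end{equation}

\begin{example}\label{x:line}
Let $\xi\in\g_n$ with $n\le N$. Since $n\gamma\le1$, the formula $\X_{st}=\exp((t-s)\xi)$ defines a $\gamma$-H\"older branched rough path. By \eqref{e:euler}, the corresponding equation \eqref{e:RDE} is the ordinary differential equation $\dot Y=f_\xi(Y)$.
\end{example}

\section{Branched rough paths in few dimensions}\label{s:embed}

\subsection{Embedding trees into brackets}

The condition $t_n\le\ell_n(m)$ is clearly necessary for a graded embedding of $\g$ into $\f$. It is also sufficient.

\begin{prop}\label{p:embed}
Let $M\in\mathbb{N}\cup\{\infty\}$ and suppose that $t_n\le\ell_n(m)$ for all $1\le n\le M$. Then there is a graded Lie morphism $j:\g\to\f$, with $j(\bullet_i)=e_i$, which is injective in degrees at most $M$.
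\end{prop}

\begin{proof}
Let $\g^{(n)}$ be the subalgebra generated by $P_{\le n}$. We define $j$ on $P_n$ by induction, in such a way that it is injective on all of $\g^{(n)}$. For $n=1$, take $j(\bullet_i)=e_i$.

Suppose that $j$ is injective on $\g^{(n-1)}$. The degree $n$ part of $\g^{(n-1)}$ is $[\g,\g]\cap\g_n$, so its image has codimension $\ell_n(m)-t_n+\dim P_n\ge\dim P_n$ in $\f_n$. We can therefore define $j$ on $P_n$ so that it is injective on $\g_n$, and hence in all degrees up to $n$.

Let $\h=j(\g^{(n)})$. If $p\in P_k$ with $k\le n$ and $j(p)\in[\h,\h]$, then $j(p)=j(g)$ for some $g\in[\g,\g]\cap\g_k$. This forces $p=g=0$. So a basis of $P_{\le n}$ is sent to a family that is independent modulo $[\h,\h]$. By Lemma \ref{l:free}, $j$ is injective on $\g^{(n)}$, which completes the induction. If $M$ is finite, we set $j=0$ on $P_n$ for $n>M$.
\end{proof}

To take $M=\infty$ we need an estimate on $t_n$ that holds for every $n$, and not only asymptotically. It is proved in the next subsection.

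\begin{lemma}\label{l:count}
We have $\ee d\le\alpha_d<\ee d+\frac12$, and $nt_n\le\alpha_d^n/(\ee-1)$ for all $n\ge1$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:main}]
Take $j$ from Proposition \ref{p:embed} with $M=N$, and take $\pi$ from Lemma \ref{l:push}. Then $\Xb=\X\circ\pi$ is a geometric rough path. It lies above $(X,0)$, because $\pi(e_i)=\bullet_i$ for $i\le d$ and $\pi(e_a)=0$ for $a>d$.

By the Poincar\'e-Birkhoff-Witt theorem, $j:U(\g)\to U(\f)$ is injective in degrees at most $N$, so $\pi$ is surjective in those degrees. For $\tau\in\cT_N$, let $\psi(\tau)$ be a preimage of $\tau$ of degree $|\tau|$. Set $\psi(\tau)=0$ for larger trees. Since $\cH$ is the polynomial algebra on $\cT$, this extends to a graded algebra morphism, and $\pi\psi=\Id$ on $\cH_N$. The identity \eqref{e:psi} follows.

Conversely, a geometric rough path that vanishes on $\ker\pi$ equals $\X\circ\pi$ for a unique family $\X$ of functionals on $\cH_N$. This family is a branched rough path, since $\pi$ is a graded Hopf morphism onto $\cH_N$.

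Now let $m\ge\alpha_d$, so that $m\ge3$. For $n\ge2$ we have $\sum_{1\le k\le n/2}m^k\le m^{n-1}$. Using $k\ell_k(m)\le m^k$ and Lemma \ref{l:count}, we obtain for every $n$
\[
n\ell_n(m)\ge m^n-\sum_{1\le k\le n/2}m^k\ge\frac23m^n>\frac{\alpha_d^n}{\ee-1}\ge nt_n\;.
\]
Hence $m_N(d)\le\lceil\alpha_d\rceil$, and we may repeat the construction with $M=\infty$, choosing a preimage for every tree. Finally, $\alpha_d<\ee d+\frac12<3d$ for $d\ge2$, and $\alpha_1<3$ by \cite{Ott48}.
\end{proof}

\subsection{Counting trees}

The first paragraph of the proof below is the classical argument of P\'olya and Otter.

\begin{proof}[Proof of Lemma \ref{l:count}]
The series $A(x)=\sum_nt_nx^n$ has radius of convergence $\rho=1/\alpha_d$, which is positive since $t_n\le(4d)^n$. A tree is a labelled root together with a multiset of trees, so
\[
A=\zeta\,\ee^{A}\;,\qquad\zeta(x)=dx\exp\Big(\sum_{k\ge2}\frac{A(x^k)}k\Big)\;.
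\]
On $[0,\rho)$ both $A$ and $A\ee^{-A}=\zeta$ are increasing, which forces $A\le1$ and $dx\le\zeta(x)\le1/\ee$. Thus $\rho\le1/(\ee d)$, and $\zeta$ is analytic in the larger disc $|x|<\sqrt\rho$. If $A(\rho)<1$, the implicit function theorem would continue $A$ analytically across $\rho$, contradicting Pringsheim's theorem. Hence $A(\rho)=1$ and $\zeta(\rho)=1/\ee$.

The numbers $a_n=t_n\rho^n$ sum to one, and $a_1=d\rho\le1/\ee$. For $k\ge2$ this gives
\[
A(\rho^k)=\sum_na_n\rho^{(k-1)n}\le\rho^{k-1}\big(a_1+(1-a_1)\rho\big)\le0.61\,\rho^{k-1}\;.
\]
Let $S=\sum_{k\ge2}A(\rho^k)/k$. The identity $\zeta(\rho)=1/\ee$ reads $\alpha_d=\ee d\,\ee^{S}$, so
\[
\alpha_d-\ee d=\alpha_d(1-\ee^{-S})\le\frac S\rho\le\frac{0.61}{2(1-\rho)}<\frac12\;.
\]

For the coefficient bound, Lagrange inversion gives $A=\sum_{k\ge1}k^{k-1}\zeta^k/k!$. Therefore
\begin{equation}\label{e:conv}
xA'=W\sum_{k\ge1}\frac{k^k}{k!}\zeta^k\;,\qquad
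W(x)=\frac{x\zeta'}\zeta=1+\sum_{n\ge1}nt_n\frac{x^{2n}}{1-x^n}\;.
\end{equation}
The series $\ee\,\zeta(\rho x)$ is the generating function of a random variable with values in $\{1,2,\dots\}$. Let $S_k$ be the partial sums of independent copies of it. The coefficient of $x^n$ in $\sum_kk^k\zeta(\rho x)^k/k!$ equals
\[
\sum_{k\ge1}\frac{k^k\ee^{-k}}{k!}\,\mathbb{P}(S_k=n)\le\frac1\ee\;,
\]
because the events $\{S_k=n\}$ are disjoint and $k^k\ee^{-k}/k!$ decreases with $k$. The series $W$ has non-negative coefficients. Since $\rho^{-n}-1\ge n(\rho^{-1}-1)$, we have
\[
W(\rho)=1+\sum_na_n\frac{n}{\rho^{-n}-1}\le\frac1{1-\rho}\;.
\]
It follows from \eqref{e:conv} that $na_n\le1/(\ee(1-\rho))\le1/(\ee-1)$.
\end{proof}

\section{Optimality of the dimension}\label{s:lower}

We begin with two comparisons between free Lie algebras.

\begin{lemma}\label{l:compare}
For all $n,m\ge1$, the following hold.
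\begin{enumerate}
\item If the letters carry positive integer weights, at least one of which is $1$, then the weight $n$ part of $\f(m)$ has dimension at most $\ell_n(m)$.
\item $\ell_1(m)+\dots+\ell_n(m)\le\ell_n(m+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e_a$ have weight $k_a$, with $k_1=1$. The non-zero elements $\ad_{e_1}^{k_a-1}e_a$, $1\le a\le m$, have distinct multidegrees, none of which is a sum of two or more of these multidegrees. They are therefore independent modulo the derived algebra of the subalgebra that they generate, and so free by Lemma \ref{l:free}. Substituting them for the letters gives an injective morphism that turns weight into length. This proves the first claim.

For the second, map $\eta\in\f_k(m)$ to $\ad_{e_{m+1}}^{n-k}\eta\in\f_n(m+1)$. The words in which all the letters $e_{m+1}$ come first add up to $e_{m+1}^{n-k}\eta$, so the map is injective. Different values of $k$ give different degrees in $e_{m+1}$.
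\end{proof}

\subsection{Graded encodings}

If there are too few brackets, some component of $\X$ must be a polynomial in $\log\Xb$ with no linear term. We show that such a polynomial cannot produce the increment $t-s$, however irregular $\Xb$ may be.

\begin{proof}[Proof of Theorem \ref{t:opt}(1)]
Divide $[0,1]$ into intervals $I_\tau$, one for each $\tau\in\cT_N$. Let $\X$ be the branched rough path with $\X_{st}=\exp((t-s)\tau)$ for $s,t\in I_\tau$, as in Example \ref{x:line}. Suppose that \eqref{e:psi} holds with $\psi$ graded. We claim that, for each $n\le N$, the weight $n$ part of $\f$ has dimension at least $t_n$. For $n=1$ this provides a letter of weight one, and Lemma \ref{l:compare} then gives $t_n\le\ell_n(m)$, as required.

Suppose the claim fails for some $n$. Then there is a non-zero combination $h$ of trees with $n$ vertices such that $\psi(h)$ annihilates the weight $n$ part of $\f$. As $\psi(h)$ has weight $n$, it annihilates all of $\f$. Thus the polynomial function $Q(g)=\ip{g,\psi(h)}$ on $G^{(N)}(\R^m)$ has zero differential at the identity.

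Choose a tree $\tau$ appearing in $h$, fix $r\in I_\tau$, and put $g_t=\Xb_{rt}$. By \eqref{e:psi}, there is a constant $c\ne0$ with $Q(g_s^{-1}g_t)=c(t-s)$ for all $s,t\in I_\tau$. Consequently
\begin{equation}\label{e:add}
Q(a^{-1}b)=Q(b)-Q(a)
\end{equation}
for all $a$ and $b$ in the set $\{g_t:t\in I_\tau\}$. In exponential coordinates \eqref{e:add} is a polynomial identity in each variable, so it holds for all $a$ and $b$ in the Zariski closure $Z$ of this set.

A real algebraic set is a finite union of connected smooth submanifolds \cite[Proposition 2.9.10]{BCR98}. On each such piece of $Z$, differentiate \eqref{e:add} with respect to $b$ at $b=a$. The left hand side gives zero, so $Q$ is constant on the piece. Hence $Q(Z)$ is finite, which contradicts $Q(g_t)=c(t-r)$.
\end{proof}

\subsection{Arbitrary encodings}

Here we use a rough path that, after rescaling, explores an open set near time zero.

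\begin{lemma}\label{l:generic}
There is a $\gamma$-H\"older branched rough path $\X$ such that every point of $[0,1]^{\cT_N}$ is an accumulation point of $(t^{-\gamma|\tau|}\ip{\X_{0t},\tau})_{\tau\in\cT_N}$ as $t\to0$.
\end{lemma}

\begin{proof}
Let $\Lambda_r$ be the automorphism of $G_N$ that multiplies degree $n$ by $r^n$. Choose $g_k\in G_N$, $k\ge0$, whose values on trees lie in the cube and accumulate at each of its points. We define a path in $G_N$ by $\X_0=1$ and $\X_{2^{-k}}=\Lambda_{2^{-k\gamma}}g_k$. Writing $\X_{st}=\X_s^{-1}\star\X_t$, we interpolate on $I_k=[2^{-k-1},2^{-k}]$ by
\[
\X_{st}=\exp\big(2^{k+1}(t-s)\xi_k\big)\;,\qquad\xi_k=\log\big(\X_{2^{-k-1}}^{-1}\star\X_{2^{-k}}\big)\;.
\]

Only the H\"older bound needs checking. Say that an element has \emph{size $r$} if its degree $n$ part is $O(r^n)$ for each $n\le N$, with uniform constants. This property is preserved by products, inverses, $\exp$ and $\log$. So $\xi_k$ has size $2^{-k\gamma}$, and $\X_t$ has size $t^\gamma$. For $s,t\in I_k$, the number $\lambda=2^{k+1}|t-s|$ is at most one. Since $n\gamma\le1$, we have $\lambda2^{-kn\gamma}\le(\lambda2^{-k})^{n\gamma}$, so $\X_{st}$ has size $|t-s|^\gamma$. If $s<t\le2s$, then $[s,t]$ is covered by two adjacent intervals $I_k$, and we multiply the two increments. If $t>2s$, then $\X_s$ and $\X_t$ both have size $|t-s|^\gamma$.
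\end{proof}

\begin{proof}[Proof of Theorem \ref{t:opt}(2)]
Take $\X$ from Lemma \ref{l:generic} and assume \eqref{e:weak}. We claim that
\begin{equation}\label{e:cum}
t_1+\dots+t_n\le\ell_1(m)+\dots+\ell_n(m)\qquad\text{for all }n\le N\;.
\end{equation}
Fix $n$. For $\tau\in\cT_n$, delete from $\psi(\tau)$ all words of length greater than $n$. What remains defines a polynomial function $y^\tau$ on $G^{(n)}(\R^m)$. The deleted words contribute $O(t^{(n+1)\gamma})$, so
\begin{equation}\label{e:trunc}
\ip{\X_{0t},\tau}=y^\tau(\Xb_{0t})+o(t^{n\gamma})\;,\qquad\tau\in\cT_n\;.
\end{equation}
If \eqref{e:cum} fails, there are more polynomials $y^\tau$ than variables, so $R(y)=0$ identically for some non-zero polynomial $R$. Give the variable indexed by $\tau$ the weight $|\tau|$. Let $R_0$ be the part of $R$ of lowest weight, and call this weight $k$.

For $x\in[0,1]^{\cT_n}$, Lemma \ref{l:generic} and \eqref{e:trunc} provide a sequence $t\to0$ along which $t^{-\gamma|\tau|}y^\tau(\Xb_{0t})\to x^\tau$ for all $\tau\in\cT_n$. Along this sequence,
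\[
0=t^{-k\gamma}R\big(y(\Xb_{0t})\big)\longrightarrow R_0(x)\;.
\]
So $R_0$ vanishes on a cube, which is absurd. This proves \eqref{e:cum}.

By \eqref{e:cum} and Lemma \ref{l:compare} we have $t_n\le\ell_n(m+1)$ for $n\le N$, that is, $m+1\ge m_N(d)$. Finally, let $m_0=\lceil\alpha_d\rceil-1$. Since $m_0<\alpha_d$, there is an $n$ depending only on $d$ with $t_n>nm_0^n$. If $N\ge n$, then \eqref{e:cum} fails for every $m\le m_0$. The same inequality gives $m_N(d)>m_0$, so that $m_N(d)=\lceil\alpha_d\rceil$.
\end{proof}

\begin{rmk}\label{r:one}
For $d=N=2$ we have $m_2(2)=4$, and yet \eqref{e:weak} can be achieved with $m=3$. Indeed, $P_2$ is central in this case, with a basis $p_1,p_2,p_3$. We can write $\X_{0t}=\exp(\sum_kw^k_tp_k)\star h_t$, where $w$ is $2\gamma$-H\"older and $h$ is a geometric rough path in the subgroup generated by $\bullet_1$ and $\bullet_2$. Identify this subgroup with $G^{(2)}(\R^2)$ and set
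\[
\Xb_{0t}=\exp\big(w^1_te_3+w^2_t[e_1,e_3]+w^3_t[e_2,e_3]\big)\,h_t\;.
\]
The three Lie elements commute in $G^{(2)}(\R^3)$, so $\Xb_{st}$ is $h_{st}$ multiplied by an element within $O(|t-s|^{2\gamma})$ of the identity. Hence $\Xb$ is $\gamma$-H\"older. The coefficients of $e_3$, $e_1e_3$ and $e_2e_3$ in $\Xb_{0t}$ are $w^1_t$, $w^2_t$ and $w^3_t$, so $\X_{0t}$ is a linear function of $\Xb_{0t}$.
\end{rmk}

\section{Conversion formulae}\label{s:conv}

Both parts of Theorem \ref{t:conv} rest on the following criterion, in which $K=0$ is allowed.

\begin{lemma}\label{l:transfer}
Let $j$ and $\Xb$ be as in Lemma \ref{l:push}. Let $V_1,\dots,V_m$ be vector fields on $\R^q\times\R^K$, and suppose that for some $z_0\in\R^K$,
\begin{equation}\label{e:match}
V_{j(p)}(y,z_0)=(f_p(y),0)\qquad\text{for all }p\in P_{\le N}\text{ and }y\in\R^q\;.
\end{equation}
If $Y$ solves \eqref{e:RDE}, then $(Y,z_0)$ solves \eqref{e:geo}.
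\end{lemma}

\begin{proof}
Let $r$ denote restriction of functions to $\R^q\times\{z_0\}$. Then \eqref{e:match} says that $r\circ V_{j(p)}=f_p\circ r$. As $P$ generates $U(\g)$, we get $r\circ V_{j(u)}=f_u\circ r$ for all $u$ of degree at most $N$. Apply this with $u=\X_{st}$ to the coordinate functions, and use \eqref{e:euler}.
\end{proof}

\subsection{Equations with auxiliary variables}

We need to extend an action of $j(\g)$ to an action of $\f$ on a larger space. The proof below is a finite order version of the standard induction of representations of Lie algebras, see \cite{Bla69}.

\begin{proof}[Proof of Theorem \ref{t:conv}(1)]
Let $j$ be as in the proof of Theorem \ref{t:main}, and put $\h=j(\g)$, $U=U(\h)$ and $T=U(\f)$. A superscript $+$ denotes the part of positive degree, and $T_{>N}$ is the part of $T$ of degree above $N$. By the Poincar\'e-Birkhoff-Witt theorem, there is a graded subspace $C=\R1\oplus C^+$ of $T$ such that multiplication $U\otimes C\to T$ is bijective. Hence
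\[
\h T^+=U^+(U^+\oplus UC^+)=(U^+)^2\oplus U^+C^+\;,
\]
and $\h\cap\h T^+=\h\cap(U^+)^2=[\h,\h]$. Since $j$ is injective in degrees at most $N$, it follows that
\begin{equation}\label{e:inj}
j\ \text{ induces an injective map }\ P_{\le N}\to T^+/\h T^+\;.
\end{equation}

For $\R^K$ we take the finite-dimensional right $T$-module $T/(\h T+T_{>N})$, and for $z_0$ the class of $1$. Let $\Gamma$ be a linear map from $T^+$ to vector fields on $\R^q$ which vanishes on $\h T^++T_{>N}$. Then
\[
V_a(y,z)=\big(\Gamma(ze_a)(y),\,ze_a\big)
\]
is well defined. Write $V_a=\Gamma_a+E_a$ for its two components, and let $w=e_{a_1}\dots e_{a_n}$ with $n\le N$. Applied to the coordinate $z$, the operator $V_w$ gives $zw$. Applied to $y$, it gives
\[
(\Gamma_{a_1}+E_{a_1})\cdots(\Gamma_{a_{n-1}}+E_{a_{n-1}})\,\Gamma(ze_{a_n})\;.
\]
The term of this product containing only the $E_a$ equals $\Gamma(zw)$. Every other term is a differential polynomial in the fields $\Gamma(zw')$ with $|w'|<n$. For $\eta\in\f_n$ we thus have
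\[
V_\eta(y,z_0)=\big(\Gamma(\eta)(y)+R_\eta(y),\,z_0\eta\big)\;,
\]
where $R_\eta$ is linear in $\eta$ and depends only on the restriction of $\Gamma$ to degrees below $n$.

By \eqref{e:inj} we can choose $\Gamma$, one degree at a time, so that $\Gamma(j(p))=f_p-R_{j(p)}$ for all $p\in P_{\le N}$. Since $z_0j(p)=0$, this gives \eqref{e:match}. It remains to cut off the $V_a$ outside a neighbourhood of $z=z_0$, to move $z_0$ to the origin, and to apply Lemma \ref{l:transfer}.
\end{proof}

\subsection{Equations on the original state space}

Let $\eps$ be the first basis vector of $\R^q$. For a vector field $u$ with components $u^\beta$, write $\tilde u=u-\frac12u^1\eps$. We take for $V_1,\dots,V_m$ the $3d(4q+1)$ vector fields
\begin{equation}\label{e:list}
\theta u\;,\qquad\theta\in\{1,\cos y^1,\sin y^1\}\;,\qquad
u\in\Big\{f_i,\ \partial_\beta f_i,\ f_i^\beta\eps,\ \widetilde{\partial_\beta f_i},\ \widetilde{\partial_1\partial_\beta f_i}\Big\}\;,
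\end{equation}
where $1\le i\le d$ and $1\le\beta\le q$. Every elementary differential turns out to be a combination of brackets of these fields, of exactly the right length.

\begin{prop}\label{p:brackets}
For every $n\ge1$ and $g\in\g_n$ there is $\eta\in\f_n$, independent of $f$, such that $f_g=V_\eta$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{t:conv}(2)]
Use Proposition \ref{p:brackets} to define $j$ on a homogeneous basis of $P$, so that $V_{j(p)}=f_p$. Let $\pi'$ be the transpose of $j$, and apply Lemma \ref{l:transfer} with $K=0$.
\end{proof}

The proof of the proposition needs two lemmas. The first says that, up to brackets, we only have to produce trees whose root has a single child.

\begin{lemma}\label{l:planted}
For $n\ge2$, the space $\g_n$ is spanned by $[\g,\g]\cap\g_n$ and the elements $g\triangleright\bullet_i$ with $g\in\g_{n-1}$.
\end{lemma}

\begin{proof}
For a tree $\tau$ with $n$ vertices, let $k$ be the number of branches at the root, and let $b$ be the size of a largest one. We use downward induction on $b$ and, for fixed $b$, upward induction on $k$. If $k=1$, then $\tau$ is of the form $g\triangleright\bullet_i$.

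If $k\ge2$, fix a largest branch and let $\tau'$ be another branch. Let $\tau''$ be $\tau$ with $\tau'$ removed. Then
\[
\tau=[\tau',\tau'']+\tau''\triangleright\tau'-(\tau'\triangleright\tau''-\tau)\;.
\]
Each tree in $\tau''\triangleright\tau'$ has a branch of size at least $|\tau''|>b$. Each tree in $\tau'\triangleright\tau''-\tau$ has $k-1$ branches, one of which has size at least $b$. The inductive hypothesis applies to all of them.
\end{proof}

From now on, functions and vector fields on $\R^q$ are regarded as depending on $f$, so that the coefficients of linear relations between them do not depend on $f$. Let $\Theta$ be the span of $1$, $\cos y^1$ and $\sin y^1$, and define
\[
\cL_n=\{V_\eta:\eta\in\f_n\}\;,\qquad
\cS_n=\{v:\Theta v\subset\cL_n\}\;,\qquad
\cA_n=\{\phi:\phi\eps\in\cS_n\}\;.
\]
Note that $\cS_n\subset\cL_n$, and that every $u$ in \eqref{e:list} belongs to $\cS_1$. So does $\tilde f_i=f_i-\frac12f_i^1\eps$. The second lemma recovers products of functions from brackets. Identities of this kind are standard in the study of Lie algebras of vector fields, see \cite{Gra78}.

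\begin{lemma}\label{l:calculus}
Let $\phi\in\cA_k$, and let $w$ be one of the fields $f_i$ or $\partial_\beta f_i$. Then
\[
\text{\rm(a)}\ \ \phi\cA_l\subset\cA_{k+l}\;,\qquad
\text{\rm(b)}\ \ \phi w,\ \phi\,\partial_1w\in\cS_{k+1}\;,\qquad
\text{\rm(c)}\ \ w(\phi)\in\cA_{k+1}\;.
\]
\end{lemma}

\begin{proof}
For $\chi,\theta\in\Theta$, the Leibniz rule gives
\[
[\chi u,\theta v]-[\theta u,\chi v]=(\chi\theta'-\theta\chi')(u^1v+v^1u)\;,
\]
where a prime denotes $\partial_1$. For $(\chi,\theta)=(\cos,\sin)$, $(1,\sin)$ and $(\cos,1)$, the first factor on the right equals $1$, $\cos$ and $\sin$ respectively. Therefore
\begin{equation}\label{e:product}
u\in\cS_k\;,\quad v\in\cS_l\qquad\Longrightarrow\qquad u^1v+v^1u\in\cS_{k+l}\;.
\end{equation}
Take $u=\phi\eps$. If $v=\phi_1\eps$, the expression in \eqref{e:product} is $2\phi\phi_1\eps$, which proves (a). If $v=\tilde v_1$, it is $\phi v_1$. This proves (b), because $\tilde w$ and $\widetilde{\partial_1w}$ belong to $\cS_1$. Finally, for $\theta\in\Theta$,
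\[
\theta\,w(\phi)\,\eps=[\theta w,\phi\eps]+\theta\phi\,\partial_1w+\theta'\phi w\;.
\]
The bracket lies in $\cL_{k+1}$, and so do the other two terms by (b). This proves (c).
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:brackets}]
We show by induction on $n$ that every $g\in\g_n$ satisfies
\[
\text{(i)}\ \ f_g^\beta\in\cA_n\ \text{ for all }\beta\;,\qquad
\text{(ii)}\ \ f_g(\cA_k)\subset\cA_{k+n}\ \text{ for all }k\;,\qquad
\text{(iii)}\ \ f_g\in\cL_n\;.
\]
For $n=1$ this follows from \eqref{e:list} and Lemma \ref{l:calculus}(c). Let $n\ge2$. By Lemma \ref{l:planted}, $\g_n$ is spanned by products $g_1\triangleright g_2$ of elements of lower degree. We have $f^\beta_{g_1\triangleright g_2}=f_{g_1}(f^\beta_{g_2})$, so (i) follows from (i) and (ii) in lower degrees.

Properties (ii) and (iii) pass to brackets. By Lemma \ref{l:planted}, it remains to check them for $g=g_1\triangleright\bullet_i$ with $g_1\in\g_{n-1}$. In this case
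\[
f_g=\sum_{\beta=1}^qf_{g_1}^\beta\,\partial_\beta f_i\;,\qquad f^\beta_{g_1}\in\cA_{n-1}\;.
\]
So (iii) follows from part (b) of Lemma \ref{l:calculus}, and (ii) follows from parts (c) and (a).
\end{proof}

\subsection{Lower bounds on the number of vector fields}

\begin{proof}[Proof of Theorem \ref{t:convopt}(1)]
On $\R^{\cT_N}$, consider vector fields $f_i$ such that, near the origin, $f_i^\tau(y)=y^{\tau_1}\cdots y^{\tau_k}$ if $\tau=[\tau_1\dots\tau_k]_i$, and $f_i^\tau=0$ if the root of $\tau$ has another label. Induction on trees shows that $f_{\tau'}^\tau(0)$ equals $\sigma(\tau)$ if $\tau'=\tau$ and vanishes otherwise. By \eqref{e:euler} and \eqref{e:bseries}, the solution started at the origin satisfies $Y_t^\tau=\ip{\X_{0t},\tau}+o(t)$. If $Y^\tau$ is also a coordinate of a solution to \eqref{e:geo}, then \eqref{e:euler} gives $Y^\tau_t=\ip{\Xb_{0t},\psi(\tau)}+o(t)$ for some $\psi(\tau)\in T^{(N)}(\R^m)$. As $N\gamma\le1$, this implies \eqref{e:weak}.
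\end{proof}

For the other two parts we test the formula on linear vector fields and take divergences. Fix a compactly supported smooth function $\chi$ that equals one near $0\in\R^q$, and let $f_i(y)=\chi(y)B_iy$ for matrices $B_i$. A polynomial conversion formula then makes $V_a$ a polynomial in the entries of $B$, with no constant term. In the ring of formal power series in these entries, let $\mathfrak m$ be the maximal ideal and let $I$ be the ideal generated by the $mq$ polynomials $V_a^\beta(0)$.

\begin{lemma}\label{l:div}
For every polynomial conversion formula, the following hold.
\begin{enumerate}
\item For each $\xi\in\g_n$ with $n\le N$, there is a Lie series $\eta$ such that $V_\eta=f_\xi$ as formal series in $B$.
\item If a Lie series $\eta$ has no term of degree one, then $\dv V_\eta(0)\in I\mathfrak m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply the formula to the rough path of Example \ref{x:line}, and let $\eta$ be the logarithm of $\Xb_{01}$, extended to all levels. Expanding the common solution at time one as $B\to0$, by means of \eqref{e:high}, gives $\exp(V_\eta)\Id=\exp(f_\xi)\Id$. If $V_\eta-f_\xi$ were non-zero, its lowest order term in $B$ would be the lowest order term of the difference of these two expressions. This proves the first claim.

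By induction on the degree of $\zeta\in\f$, the components of $V_\zeta(0)$ lie in $I$, while all derivatives of $V_\zeta$ at $0$ lie in $\mathfrak m$. The identity
\[
\dv[u,v]=u(\dv v)-v(\dv u)
\]
then gives the second claim for Lie polynomials. It extends to series because ideals in a ring of formal power series are closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:convopt}(2)]
Apply Lemma \ref{l:div} to $\xi=\sum_i[\bullet_i]_i$, for which $f_\xi(y)=\sum_iB_i^2y$ near the origin. Let $\eta_1$ be the degree one part of $\eta$. Since the formula is linear, $V_{\eta_1}$ is the part of $V_\eta$ that is linear in $B$, so it vanishes. Hence $\sum_i\tr B_i^2\in I$, and $I$ is generated by $mq$ linear forms. The quadratic form $\sum_i\tr B_i^2$ therefore vanishes on a subspace of codimension at most $mq$. It is positive definite on $d$-tuples of symmetric matrices, so $mq\ge dq(q+1)/2$.
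\end{proof}

The last proof uses the familiar fact that a short sum of products has a large critical locus, as in \cite{AH20}.

\begin{proof}[Proof of Theorem \ref{t:convopt}(3)]
Suppose that $m<N$. Take $B_2=\dots=B_d=0$ and write $B=B_1$. For $1\le n\le m+1$, let $\xi_n$ be the linear tree with $n$ vertices, all labelled $1$, so that $f_{\xi_n}(y)=B^ny$ near the origin. Lemma \ref{l:div} gives corresponding Lie series $\eta^{(n)}$. Their degree one parts are $m+1$ vectors in $\R^m$, so some non-trivial combination $\sum_n\lambda_n\eta^{(n)}$ has no term of degree one. With $\varphi(x)=\sum_n\lambda_nx^n$, we obtain
\[
\tr\varphi(B)=\sum_{r=1}^{mq}g_rh_r\qquad\text{for some }g_r,h_r\in\mathfrak m\;.
\]
Let $J\subset\mathbb{C}[[B]]$ be the proper ideal generated by the $g_r$ and $h_r$. By Krull's height theorem, $\dim\mathbb{C}[[B]]/J\ge q^2-2mq$.

The partial derivatives of $\tr\varphi(B)$ are the entries of $\varphi'(B)$, and they lie in $J$. Hence $\varphi'(x)=x^k\varphi_0(x)$ with $\varphi_0(0)\neq0$ and $1\le k\le m$. The matrix $\varphi_0(B)$ is invertible over $\mathbb{C}[[B]]$, so the entries of $B^k$ lie in $J$. The cone $\{B^k=0\}$ thus has dimension at least $q^2-2mq$.

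On the other hand, this cone is a finite union of conjugacy classes. Consider one of them, and let $q_i$ be its number of Jordan blocks of size at least $i$, so that $q_1+\dots+q_k=q$. Its codimension is the dimension of the centraliser, namely $\sum_iq_i^2\ge q^2/k$. We conclude that $2mq\ge q^2/m$, that is, $m\ge\sqrt{q/2}$.
\end{proof}

\end{document}
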